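# A short proof of Hovey's conjecture on wide subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao recently proved Hovey's conjecture: over a commutative coherent ring, wide subcategories of finitely presented modules correspond to thick subcategories of perfect complexes. His theorem also identifies them with Serre subcategories, torsion classes, hereditary torsion classes of finite type, and Thomason subsets. We prove the whole theorem from four short lemmas, with no reduction to noetherian rings and no classification theorem as input. One exact sequence shows that both wide subcategories and torsion classes are Serre.

## 1. Introduction

Throughout, $R$ is a commutative coherent ring. We write $\operatorname{Mod}R$ for all modules, $\operatorname{mod}R$ for the finitely presented ones, and $D_{\rm perf}(R)\subseteq D(R)$ for the perfect complexes. Complexes are indexed homologically. Subcategories are full, nonempty and closed under isomorphism.

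An extension-closed subcategory of the abelian category $\operatorname{mod}R$ is

- *wide* if it is closed under kernels and cokernels;
- a *torsion class* if it is closed under quotients;
- *Serre* if it is closed under subobjects and quotients.

A *hereditary torsion class* $\mathcal U\subseteq\operatorname{Mod}R$ is closed under submodules, quotients, extensions and direct sums. It has *finite type* if $\mathcal U^\perp=\{Y:\operatorname{Hom}(\mathcal U,Y)=0\}$ is closed under filtered colimits. We write $\overrightarrow{\mathcal W}$ for the class of filtered colimits of objects of $\mathcal W$.

A triangulated subcategory is *thick* if it is closed under direct summands. A *Thomason subset* of $\operatorname{Spec}R$ is a union of sets $V(I)$ with $I$ finitely generated. For a module or complex, $\operatorname{Supp}X=\{\mathfrak p:X_{\mathfrak p}\not\simeq0\}$. The support of a subcategory is the union of the supports of its objects.

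**Theorem** (Zhao [Z, Theorem 1.1]). *Let $R$ be a commutative coherent ring.*

1. *There are equalities and an isomorphism of complete lattices*
$$\operatorname{Wide}(\operatorname{mod}R)=\operatorname{Serre}(\operatorname{mod}R)=\operatorname{Tors}(\operatorname{mod}R)\cong\operatorname{Tors}_{\rm ft}(\operatorname{Mod}R).$$
*The isomorphism is $\mathcal W\mapsto\overrightarrow{\mathcal W}$, with inverse $\mathcal U\mapsto\mathcal U\cap\operatorname{mod}R$.*

2. *The maps*
$$f(\mathcal W)=\{P\in D_{\rm perf}(R):H_i(P)\in\mathcal W\text{ for all }i\},\qquad g(\mathcal T)=\{H_0(P):P\in\mathcal T\}$$
*are inverse isomorphisms between the complete lattices $\operatorname{Wide}(\operatorname{mod}R)$ and $\operatorname{Thick}(D_{\rm perf}(R))$.*

3. *Support is an isomorphism from each of these two lattices to the lattice of Thomason subsets, and these isomorphisms commute with $f$ and $g$.*

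### Previous work

Thick subcategories of $D_{\rm perf}(R)$ were classified by Hopkins [Hop] and Neeman [N1] for noetherian rings, and by Thomason [Th] in general. Hovey [Hov] proved that $f$ is surjective. He proved bijectivity for quotients of regular coherent rings by finitely generated ideals, and proposed the general case. Garkusha and Prest [GP] established the correspondences for Serre subcategories over coherent rings.

For noetherian rings, Takahashi [Ta] proved that wide subcategories are Serre, and Stanley and Wang [SW] proved the same for torsion classes. Iima, Matsui, Shimada and Takahashi [IMST, §2] simplified both proofs, using a maximal counterexample, prime filtrations and primary decomposition.

Zhao's is the only earlier proof of the full theorem that I know. It treats wide subcategories and torsion classes by different arguments, and relies on several of the results above.

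### What is new

The contribution of this paper is the proof.

| Step | In [Z] | Here |
|---|---|---|
| Wide subcategories are Serre | Cyclic descent using kernels | Lemma 1 |
| Torsion classes are Serre | Descent to a noetherian subring, then the Stanley–Wang theorem | The same Lemma 1 |
| Supports and finite type | [GP, Theorem B and Corollary 2.4] | Proved directly in §3 |
| $f$ is surjective | [Hov, Corollary 2.2] | A formal lemma and one induction (Lemmas 3 and 4) |
| Thick subcategories match Thomason subsets | [Th, Theorem 3.15] | A consequence of the other steps |

The main new step is Lemma 1. If $B/A\cong R/I$, then $B/IB\cong A/IB\oplus R/I$. Zhao [Z, Proposition 2.1] keeps the summand $R/I$ and recovers $A$ as a kernel, an operation that is not available in a torsion class. We keep the other summand, and recover $A$ as an extension of $A/IB$ by $IB$. This works for both kinds of subcategory. It involves no prime ideals, and is shorter than the argument of [IMST] even for noetherian rings.

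The second simplification is the order of the argument. The same splitting, applied to complexes, directly produces a wide subcategory mapping to a given thick subcategory. Thomason's classification, for coherent rings, then follows as a corollary.

The remaining ingredients come from known ideas, and all are proved below. Lemma 2 uses the classical argument that a maximal counterexample is prime (see [LR]). Lemma 3 is a formal fact due to Neeman [N2, §2]. Lemma 4 follows the method of Kock and Pitsch [KP], who compare perfect complexes with cyclic modules inside $D(R)$; I claim no priority for it. The complex used to prove $gf=\mathrm{id}$ is Zhao's.

### Background used

Besides elementary commutative and homological algebra, we use two standard facts.

**(F1)** By coherence, finitely generated submodules of finitely presented modules are finitely presented, and $\operatorname{mod}R$ is closed under kernels, cokernels and extensions. Hence perfect complexes have homology in $\operatorname{mod}R$. For $M\in\operatorname{mod}R$, the ideal $\operatorname{Ann}M$ is finitely generated, being the kernel of a map $R\to M^n$, and $\operatorname{Supp}M=V(\operatorname{Ann}M)$.

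**(F2)** Over any ring, the perfect complexes form a thick subcategory of $D(R)$, and a morphism from a perfect complex to a direct sum factors through a finite subsum. A triangulated subcategory that contains $R$ and is closed under direct sums is all of $D(R)$.

## 2. Wide subcategories and torsion classes are Serre

**Lemma 1.** *Let $\mathcal C\subseteq\operatorname{mod}R$ be closed under extensions, and under images and cokernels of morphisms between its objects. Then $\mathcal C$ is Serre.*

*Proof.* The class $\mathcal C$ is closed under finite sums, which are extensions, and under summands, which are images of idempotents. Let $B\in\mathcal C$ and let $A\subseteq B$ be finitely generated. It suffices to prove $A\in\mathcal C$, since $B/A$ is then a cokernel.

Adjoining generators of $B$ to $A$ one at a time gives a finite chain in $\operatorname{mod}R$ with cyclic factors. Descending along it, we may assume that $B/A\cong R/I$. By (F1) we can write $I=(a_1,\dots,a_r)$.

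The map $(a_1,\dots,a_r):B^r\to B$ has image $IB$ and cokernel $B/IB$, so both lie in $\mathcal C$. The surjection $B/IB\to R/I$ of $R/I$-modules splits, so its kernel $A/IB$ lies in $\mathcal C$. The exact sequence
$$0\longrightarrow IB\longrightarrow A\longrightarrow A/IB\longrightarrow0$$
now gives $A\in\mathcal C$. ∎

Wide subcategories and torsion classes both satisfy the hypothesis of Lemma 1. Conversely, a Serre subcategory is both wide and a torsion class. This proves the equalities in (1).

## 3. Supports and filtered colimits

For $V\subseteq\operatorname{Spec}R$, put
$$\mathcal U_V=\{X\in\operatorname{Mod}R:\operatorname{Supp}X\subseteq V\}.$$
This is a hereditary torsion class, because localization is exact and preserves direct sums. Every hereditary torsion class is closed under colimits, since these are quotients of direct sums.

**Lemma 2.** *Let $\mathcal W\subseteq\operatorname{mod}R$ be Serre, and put $V=\operatorname{Supp}\mathcal W$. Then $\mathcal W=\mathcal U_V\cap\operatorname{mod}R$ and $\overrightarrow{\mathcal W}=\mathcal U_V$.*

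*Proof.* Both inclusions $\subseteq$ are clear. Let $\mathcal F$ be the set of ideals $I$ with $R/I\in\mathcal W$. It contains $R$, and its members are finitely generated. It has two further properties.

- It is closed under products. Indeed, $R/IJ$ is an extension of $R/I$ by $I/IJ$, and $I/IJ$ is a finitely presented quotient of some $(R/J)^r$.
- Every $\mathfrak p\in V$ contains a member of $\mathcal F$. Indeed, some element $m$ of some object of $\mathcal W$ has $\operatorname{Ann}m\subseteq\mathfrak p$, and $R/\operatorname{Ann}m\cong Rm\in\mathcal W$.

Let $X\in\mathcal U_V$ and $x\in X$. We claim that $\operatorname{Ann}x$ contains a member of $\mathcal F$. Suppose not. Since the members of $\mathcal F$ are finitely generated, Zorn's lemma gives an ideal $\mathfrak p\supseteq\operatorname{Ann}x$ maximal among those containing no member of $\mathcal F$. It is proper. If $a,b\notin\mathfrak p$, then $(\mathfrak p+Ra)(\mathfrak p+Rb)$ contains a member of $\mathcal F$, so $ab\notin\mathfrak p$. Thus $\mathfrak p$ is prime and lies in $\operatorname{Supp}Rx\subseteq V$. This contradicts the second property.

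By the claim, $X$ is a quotient of a direct sum of modules $R/I\in\mathcal W$, one for each element of a generating set. If $X\in\operatorname{mod}R$, the sum can be taken finite, so $X\in\mathcal W$.

In general, the kernel of this surjection also lies in $\mathcal U_V$. So $X$ is the cokernel of a map $\varphi:\bigoplus M_\alpha\to\bigoplus N_\beta$ with all $M_\alpha,N_\beta\in\mathcal W$. Each finite subsum $M$ of the source maps into a finite subsum $N$ of the target. Therefore $X$ is the filtered colimit, over such pairs $(M,N)$, of the modules $N/\varphi(M)\in\mathcal W$. ∎

**The support isomorphism for modules.** By (F1), $\operatorname{Supp}\mathcal W$ is a Thomason subset. If $V$ is any Thomason subset, the Serre subcategory $\mathcal U_V\cap\operatorname{mod}R$ has support $V$, because it contains $R/I$ whenever $I$ is finitely generated and $V(I)\subseteq V$. With Lemma 2, this shows that
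$$\mathcal W\mapsto\operatorname{Supp}\mathcal W,\qquad V\mapsto\mathcal U_V\cap\operatorname{mod}R\tag{$*$}$$
are inverse order-preserving bijections between Serre subcategories and Thomason subsets.

**End of the proof of (1).** By Lemma 2, $\overrightarrow{\mathcal W}$ is a hereditary torsion class whose finitely presented part is $\mathcal W$. It has finite type, because $(\overrightarrow{\mathcal W})^\perp=\mathcal W^\perp$ and $\operatorname{Hom}(M,-)$ preserves filtered colimits for $M\in\operatorname{mod}R$.

Conversely, let $\mathcal U$ be a hereditary torsion class of finite type. Then $\mathcal W=\mathcal U\cap\operatorname{mod}R$ is Serre and $\overrightarrow{\mathcal W}\subseteq\mathcal U$. By Lemma 2, equality follows once we show $\operatorname{Supp}\mathcal U\subseteq\operatorname{Supp}\mathcal W$.

Let $\mathfrak p\in\operatorname{Supp}\mathcal U$. Then $R/\mathfrak p$ is a subquotient of an object of $\mathcal U$, so it lies in $\mathcal U$. For each finitely generated ideal $I\subseteq\mathfrak p$, let $Y_I\in\mathcal U^\perp$ be the quotient of $R/I$ by its largest submodule in $\mathcal U$. These modules form a directed system of quotients of $R$. Its colimit lies in $\mathcal U^\perp$ and is a quotient of $\varinjlim R/I=R/\mathfrak p\in\mathcal U$, so it is zero. Hence the generator $1$ vanishes in some $Y_I$. For that $I$ we have $R/I\in\mathcal W$, and so $\mathfrak p\in V(I)\subseteq\operatorname{Supp}\mathcal W$. ∎

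## 4. Perfect complexes

Fix a thick subcategory $\mathcal T\subseteq D_{\rm perf}(R)$. Let $\mathcal L$ consist of those $X\in D(R)$ such that every morphism from a perfect complex to $X$ factors through an object of $\mathcal T$.

**Lemma 3.** *The subcategory $\mathcal L$ is thick, it is closed under $-\otimes_R^{\mathbf L}Y$ for every $Y\in D(R)$, and $\mathcal L\cap D_{\rm perf}(R)=\mathcal T$.*

*Proof.* Clearly $\mathcal L$ contains $\mathcal T$ and is closed under shifts and summands. It is closed under direct sums by (F2). If $P\in\mathcal L$ is perfect, factoring $\mathrm{id}_P$ shows that $P\in\mathcal T$.

A morphism $u$ out of a perfect complex $Q$ factors through $\mathcal T$ if and only if $us=0$ for some $s:Q'\to Q$ with cone in $\mathcal T$. Such a $Q'$ is again perfect. Now let $X\to Y\to Z\to X[1]$ be a triangle with $X,Z\in\mathcal L$, and let $u:Q\to Y$ with $Q$ perfect. Choose such an $s$ killing the composite $Q\to Z$. Then $us$ lifts to $v:Q'\to X$, and $vs'=0$ for some $s'$ with cone in $\mathcal T$. So $uss'=0$, and the cone of $ss'$ lies in $\mathcal T$ by the octahedral axiom. Hence $Y\in\mathcal L$, and $\mathcal L$ is thick.

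Finally, for $X\in\mathcal L$, the subcategory $\{Y:X\otimes_R^{\mathbf L}Y\in\mathcal L\}$ is triangulated, is closed under direct sums and contains $R$. By (F2) it is $D(R)$. ∎

**Lemma 4.** *Let $X\in D(R)$ be such that $\bigoplus_iH_i(X)$ is finitely generated. Then $X\in\mathcal L$ if and only if $H_i(X)\in\mathcal L$ for all $i$.*

*Proof.* The "if" direction follows from the truncation triangles, since only finitely many $H_i(X)$ are nonzero.

Conversely, let $X\in\mathcal L$. We use induction on $\sum_i\mu(H_i(X))$, where $\mu$ is the least number of generators. If the sum is zero, there is nothing to prove. Otherwise, after shifting and resolving, we may assume that $X$ is a complex of free modules in degrees $\ge0$ with $H_0(X)\ne0$. Omit one element from a shortest generating list of $H_0(X)$, and let $A$ be the submodule generated by the rest. Then $H_0(X)/A\cong R/I$ for some ideal $I$, which gives a surjective chain map $q:X\to R/I$.

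The induced chain map
$$X\otimes_R^{\mathbf L}R/I=X/IX\longrightarrow R/I$$
splits: send $1$ to any preimage in $X_0/IX_0$, which is a cycle because $X_{-1}=0$. By Lemma 3, $R/I\in\mathcal L$, and hence $X'=\ker q\in\mathcal L$.

We have $H_0(X')=A$ and $H_i(X')=H_i(X)$ for $i\ne0$. By induction, all these modules lie in $\mathcal L$. So does $H_0(X)$, which is an extension of $R/I$ by $A$. ∎

**Proof of (2) and (3).**

*The map $f$ is well defined.* Let $\mathcal W$ be wide and put $V=\operatorname{Supp}\mathcal W$. Since $\operatorname{Supp}P=\bigcup_i\operatorname{Supp}H_i(P)$, Lemmas 1 and 2 give
$$f(\mathcal W)=\{P\in D_{\rm perf}(R):\operatorname{Supp}P\subseteq V\}.\tag{$**$}$$
This subcategory is thick, because localization is exact.

*The map $f$ is surjective.* Given $\mathcal T$, form $\mathcal L$ as above and put $\mathcal W=\mathcal L\cap\operatorname{mod}R$. This class contains $0$ and is closed under extensions. The kernel and cokernel of a morphism in $\mathcal W$ are the homology modules of its cone, so they lie in $\mathcal W$ by (F1) and Lemma 4. Thus $\mathcal W$ is wide. Lemmas 4 and 3 give
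$$f(\mathcal W)=\mathcal L\cap D_{\rm perf}(R)=\mathcal T.$$

*We have $gf=\mathrm{id}$.* Let $\mathcal W$ be wide. By definition $gf(\mathcal W)\subseteq\mathcal W$. Given $M\in\mathcal W$, choose a presentation $R^m\to R^n\to M\to0$ and generators $a_1,\dots,a_r$ of $\operatorname{Ann}M$. Put
$$P=[R^m\to R^n]\otimes_R[R\xrightarrow{a_1}R]\otimes_R\cdots\otimes_R[R\xrightarrow{a_r}R],$$
with every factor in degrees $1$ and $0$. By right exactness, $H_0(P)\cong M/(a_1,\dots,a_r)M=M$. If $\mathfrak p\notin\operatorname{Supp}M$, then some $a_j$ is a unit in $R_{\mathfrak p}$. The corresponding factor of $P_{\mathfrak p}$ is contractible, and hence so is $P_{\mathfrak p}$. Thus $P\in f(\mathcal W)$ by $(**)$, and $M\in gf(\mathcal W)$.

It follows that $f$ and $g$ are inverse bijections. Both preserve inclusion.

*Supports agree.* We have $\operatorname{Supp}f(\mathcal W)\subseteq\operatorname{Supp}\mathcal W$ by $(**)$, and the reverse inclusion follows from $gf(\mathcal W)=\mathcal W$. So the support map on thick subcategories is the composite of $g$ with the order isomorphism $(*)$.

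Finally, Thomason subsets are closed under arbitrary unions, so they form a complete lattice. All the bijections in (1)–(3) are order isomorphisms, and hence isomorphisms of complete lattices. This completes the proof of the Theorem. ∎

## 5. A complement

Lemma 1 also yields a slightly stronger closure theorem, which was not needed above. For noetherian rings it is due to Stanley and Wang [SW].

**Corollary.** *Every subcategory $\mathcal C\subseteq\operatorname{mod}R$ closed under cokernels and extensions is Serre.*

*Proof.* Let $\mathcal D$ consist of those $N\in\operatorname{mod}R$ such that every map $u:N\to B$ with $B\in\mathcal C$ has cokernel in $\mathcal C$. Then $\mathcal D$ contains $\mathcal C$ and is closed under quotients. It is closed under extensions, because for $N'\subseteq N$ we have
$$\operatorname{coker}u=\operatorname{coker}\bigl(N/N'\to B/u(N')\bigr).$$
By Lemma 1, $\mathcal D$ is Serre. Hence every subobject $A$ of an object $B\in\mathcal C$ lies in $\mathcal D$, which gives $B/A\in\mathcal C$. So $\mathcal C$ is a torsion class, and Lemma 1 applies again. ∎
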